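\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the realization theorem for sets of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an atomic monoid and let $\Delta(H)$ be its set of distances, that is, the set of gaps between consecutive factorization lengths of its elements. Geroldinger and Schmid proved that a finite nonempty set $\Delta\subset\N$ is the set of distances of a finitely generated Krull monoid as soon as the necessary condition $\min\Delta=\gcd\Delta$ holds. We give a short proof that uses only the definitions. The monoid is explicit: it consists of the nonnegative integer functions on a finite box that are sums of functions of one coordinate each.
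\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When unique factorization fails in a monoid or a domain, the failure is commonly measured by sets of lengths and by invariants derived from them. Structure theorems restrict these invariants, and realization theorems show that no restriction has been overlooked. Results of the second kind are known, for example, for sets of lengths \cite{Sc09} and for sets of catenary degrees \cite{FG19}. The general theory is developed in \cite{GHK06}.

This note concerns the set of distances $\Delta(H)$ of an atomic monoid $H$, which collects the gaps in all sets of lengths of $H$. It is finite if $H$ is finitely generated, and its minimum equals its greatest common divisor whenever it is nonempty \cite[Theorem 3.1.4 and Proposition 1.4.4]{GHK06}. Colton and Kaplan \cite{CK17} realized all two-element sets with the latter property by numerical monoids. Geroldinger and Schmid \cite[Theorem 1.1]{GS17} then realized all finite ones by Krull monoids. Their result is the first assertion of the following theorem. The second assertion is a by-product of the proof given here.

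\begin{theorem}\label{thm}
Every finite nonempty set $\Delta\subset\N$ with $\min\Delta=\gcd\Delta$ is the set of distances of a reduced finitely generated Krull monoid $H$. Moreover, $H$ can be chosen to have a set of lengths $L$ with $\min L=2$ and $\Delta(L)=\Delta$, such that every set of lengths of $H$ is a shift of $L$ or an arithmetical progression with difference $\min\Delta$.
\end{theorem}

The proof in \cite{GS17} is an induction on $|\Delta|$. Each step forms a direct product and adjoins new atoms to fill the unwanted gaps. Dickson's Theorem shows that finitely many suffice, a case analysis determines the distances, and the Krull property is recovered through root closure. Here the gaps are filled by set addition. We write down one set $L$ with $\Delta(L)=\Delta$ whose sumsets $2L,3L,\ldots$ are arithmetical progressions, and one monoid whose sets of lengths are the shifts of the sumsets $nL$.

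The closest earlier work is that of Geroldinger and Zhong \cite[Proposition 3.1]{GZ22}. For every finite nonempty $L\subset\N_{\ge2}$ they construct a finitely generated Krull monoid with these sets of lengths, again by induction and root closure. Our monoid is isomorphic to theirs, and assertion {\bf A2} below is due to them. We do not use their result. We describe the monoid as a monoid of functions, which makes the Krull property immediate and gives all factorizations in a few lines. Prescribing the lengths of a single element is an older idea \cite[Proposition 4.8.3]{GHK06}, and slices of a box have been used for that purpose in rings of integer-valued polynomials \cite{FFW23}. The sumset computation is a discrete form of the classical identity $C+C=[0,2]$ for the middle-third Cantor set $C$. To our knowledge, neither this route to Theorem~\ref{thm} nor this proof of {\bf A2} has appeared before.

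In \cite[Corollary 1.2]{GS17} the theorem is transferred to Dedekind domains and to monoids of modules. That argument preserves sets of lengths, so it also transfers the second assertion. We record the outcome for domains.

\begin{corollary}\label{cor}
For $\Delta$ as in Theorem~\ref{thm}, there are a Dedekind domain $R$ with finitely generated class group and irreducible elements $u,v\in R$ such that $\Delta(R)=\Delta(\mathsf L(uv))=\Delta$.
\end{corollary}

Section~\ref{sec:background} contains the definitions, and Section~\ref{sec:proofs} contains the proofs.

\section{Background on sets of lengths and Krull monoids}\label{sec:background}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{k\in\Z\colon a\le k\le b\}$. For a finite nonempty set $L\subset\Z$, let $\Delta(L)$ be the set of differences of consecutive elements of $L$. Let $nL=L+\cdots+L$ be its $n$-fold sumset, with $0L=\{0\}$. Singletons count as arithmetical progressions.

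Monoids are commutative and cancellative, and we write them additively. For a domain, all notions refer to the multiplicative monoid of nonzero elements. A monoid $H$ is {\it reduced} if $0$ is its only unit. An {\it atom} is a nonunit that is not a sum of two nonunits, and $H$ is {\it atomic} if all nonunits are sums of atoms. The {\it set of lengths} $\mathsf L(a)$ of a nonunit $a$ consists of all $k$ such that $a$ is a sum of $k$ atoms. For a unit $a$ we put $\mathsf L(a)=\{0\}$. Finally,
\[
\mathcal L(H)=\{\mathsf L(a)\colon a\in H\}
\qquad\text{and}\qquad
\Delta(H)=\bigcup_{L\in\mathcal L(H)}\Delta(L).
\]

We call $H$ a {\it Krull monoid} if it admits a homomorphism $\varphi$ to a free abelian monoid such that $a$ divides $b$ whenever $\varphi(a)$ divides $\varphi(b)$ (see \cite[Theorem 2.4.8]{GHK06} for equivalent definitions). In particular, if $X$ is a finite set and $U\subset\Z^X$ is a subgroup, then $H=U\cap\N_0^X$ is a reduced Krull monoid. Indeed, take for $\varphi$ the inclusion in $\N_0^X$: if $a,b\in H$ and $b-a\in\N_0^X$, then $b-a\in H$.

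\section{Proofs of the Main Results}\label{sec:proofs}

A small example shows how the monoid works. Consider the $2\times3$ matrices over $\N_0$ of the form $(a_i+b_j)$ with $a_i,b_j\in\Z$. The atoms of this monoid are the indicator matrices of the rows and of the columns. The all-ones matrix is the sum of two rows and also of three columns. In general we use a box with one side of length $\ell$ for each desired factorization length $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $d=\min\Delta=\gcd\Delta$, and write $\Delta=\{d\delta_1,\ldots,d\delta_r\}$ with $\delta_1,\ldots,\delta_r\in\N$ and $\delta_1=1$. Put $m=\delta_1+\cdots+\delta_r$,
\[
A=[0,m]\;\cup\;\{m+\delta_1+\cdots+\delta_j\colon j\in[1,r]\}\;\cup\;[2m,3m],
\qquad
L=\{2+da\colon a\in A\}.
\]
Let $X=\prod_{\ell\in L}[1,\ell]$, and write its points as $x=(x_\ell)_{\ell\in L}$. The functions of the form
\begin{equation}\label{eq:form}
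f(x)=\sum_{\ell\in L}f_\ell(x_\ell),\qquad\text{where } f_\ell\colon[1,\ell]\to\Z,
\end{equation}
make up a subgroup of $\Z^X$. Hence the nonnegative ones form a reduced Krull monoid $H$. We prove two assertions.

\begin{enumerate}
\item[{\bf A1.}] $\Delta(L)=\Delta$, and $nL$ is an arithmetical progression with difference $d$ for all $n\ge2$.

\smallskip
\item[{\bf A2.}] $H$ is finitely generated, and $\mathcal L(H)=\{y+nL\colon y,n\in\N_0\}$.
\end{enumerate}
Together they give $\Delta(H)=\bigcup_{n\ge0}\Delta(nL)=\Delta\cup\{d\}=\Delta$, as well as the second assertion of the theorem.

\medskip
\noindent
{\it Proof of \,{\bf A1}}.\,
The gaps of $A$ are $1$ in the two outer intervals and $\delta_1,\ldots,\delta_r$ between $m$ and $2m$. Thus $\Delta(L)=\Delta$. Let $n\ge2$. Since $[0,m]+\{0,2m\}\subset A\subset[0,3m]$ and $nm\ge2m$, we have
\[
[0,3nm]=[0,nm]+\{0,2m,4m,\ldots,2nm\}\subset nA\subset[0,3nm].
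\]
So $nA$ is an interval, and $nL=\{2n+da\colon a\in nA\}$ is a progression with difference $d$.

\medskip
\noindent
{\it Proof of \,{\bf A2}}.\,
For $\ell\in L$ and $i\in[1,\ell]$, let $u_{\ell,i}\in H$ be the indicator function of the slice $\{x\in X\colon x_\ell=i\}$. Let $f\in H$. Subtracting from each $f_\ell$ in \eqref{eq:form} its minimum, we obtain
\[
f(x)=n+\sum_{\ell\in L}g_\ell(x_\ell),\qquad\text{where } \min g_\ell=0 \text{ for all }\ell\in L.
\]
The coordinates of $x$ can be chosen independently, so $n=\min f\ge0$.

To write $f=\sum_{\ell,i}z_\ell(i)\,u_{\ell,i}$ with coefficients $z_\ell(i)\in\N_0$ means that $f(x)=\sum_\ell z_\ell(x_\ell)$ for all $x\in X$. If this holds, then varying $x_\ell$ alone shows that $z_\ell-g_\ell$ is a constant $n_\ell$, and $n_\ell=\min z_\ell\ge0$. Therefore the solutions are exactly
\[
z_\ell=g_\ell+n_\ell,\qquad\text{where all } n_\ell\in\N_0 \text{ and } \sum_{\ell\in L}n_\ell=n.
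\]
Such a solution has $\sum_{\ell,i}z_\ell(i)=y+\sum_\ell n_\ell\,\ell$ summands, where $y=\sum_{\ell,i}g_\ell(i)$. Thus the $u_{\ell,i}$ generate $H$, and the possible numbers of summands for $f$ form the set $y+nL$.

For $f=u_{\ell,i}$ we have $n=\min f=0$ because $\ell\ge2$, so the only possible number of summands is $1$. Hence the generators $u_{\ell,i}$ are precisely the atoms of $H$, and $\mathsf L(f)=y+nL$ for every $f\in H$. Every pair $(y,n)\in\N_0^2$ occurs, namely for $f=n+y\,u_{2,1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We argue as in \cite{GS17}. Take $H$ and $L$ from Theorem~\ref{thm}. Let $G$ be the class group of $H$, and let $G_0$ be the set of classes containing prime divisors. Then $G_0$ generates $G$ as a monoid, and it is finite because $H$ is finitely generated \cite[Theorems 2.5.4 and 2.7.14]{GHK06}. By Claborn's theorem \cite[Theorem 3.7.8]{GHK06}, every subset that generates an abelian group as a monoid is the set of classes containing nonzero prime ideals for some Dedekind domain with that class group. Let $R$ be such a domain for $(G,G_0)$. The system of sets of lengths of a Krull monoid depends only on the pair $(G,G_0)$ \cite[Theorem 3.4.10]{GHK06}, so $\mathcal L(R)=\mathcal L(H)$. Since $2\in L$, any element of $R$ with set of lengths $L$ is a product of two irreducible elements.
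\end{proof}

\end{document}
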